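\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\eop}{\hfill$\Box$}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\large\bf A Short Proof of the Natural Boundary\\[.5ex]
for the Diagonal Ising Susceptibility}\end{center}

\begin{quote}
\sect{Abstract}
Tracy and Widom proved that the low-temperature diagonal susceptibility of the 2D Ising model, as a function of the complex modulus $k$, has the unit circle as a natural boundary. We give a shorter proof, which uses only the leading behavior of the form factors at large distance and one crude bound for them. It also gives the amplitude of the logarithmic singularity at each root of unity other than $1$.
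\end{quote}

\sect{I. Introduction}

Consider the zero-field Ising model on the square lattice, with interaction constant $J$ and inverse temperature $\beta$. Below the critical temperature the parameter $k=(\sinh 2\beta J)^{-2}$ lies in $(0,1)$, and the spontaneous magnetization is $\cM=(1-k^2)^{1/8}$ \cite{mw}. The magnetic susceptibility, which is obtained by summing the truncated spin-spin correlations over the lattice, was expanded in a series of multiple integrals by Wu, McCoy, Tracy and Barouch \cite{wmtb}. Following the work of Guttmann and Enting \cite{ge}, Nickel \cite{nickel} located singularities of these integrals that become dense on $|k|=1$, and conjectured that this circle is a natural boundary.

Boukraa \textit{et al.} \cite{diag} restricted the sum to one diagonal. This gives the \textit{diagonal susceptibility} $\chi_d$, defined by
\[
\beta^{-1}\chi_d=\sum_{N\in\mathbb Z}\left\{\langle\sigma_{0,0}\,\sigma_{N,N}\rangle-\cM^2\right\}.
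\]
By scaling the variables near a corner of the domain of integration, they argued that the $n$th term in its expansion has a singularity of the type $(\ka-\ep)^{2n^2-1}\log(\ka-\ep)$, where $\ka=k^2$ and $\ep\ne1$ is an $n$th root of unity. Tracy and Widom \cite{tw1} proved this, showed that the infinitely many later terms do not cancel the singularity, and so established the natural boundary. In \cite{tw2} they carried the method over to more general Toeplitz determinants. These are the only proofs we know of.

In both papers the sum over $N$ is done first. This puts into the $m$th integral a denominator that vanishes at a corner when $\ka^m=1$, and the integral must then be differentiated many times and estimated uniformly in $m$. To do so the authors subdivide the domain, use a different form of the integrand on each part, play a factor growing like $e^{cm^2}$ against a small cutoff, and keep track of the terms produced by the differentiations.

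Here, for the terms that can be singular at $\ep$, we do the sum over $N$ last. For fixed $N$ these terms are holomorphic across the circle, so Cauchy's inequality takes care of all derivatives. The $m$th term is of exact order $N^{-2m^2}$ on the circle, and it also obeys the crude bound $C^mN^{-2m}/m!$. The crude bound disposes of all $m>n^2$ at once, so the exact order is needed for only finitely many $m$, and for these it follows from dominated convergence. No integrand is differentiated and no domain is subdivided.

We keep from \cite{tw1} the plan of showing that the derivative of order $2n^2-1$ is unbounded at a primitive $n$th root of unity, as well as the use of Cauchy's determinant and Hadamard's inequality. Sections II and III recall the known expansion, with a derivation, and the proof of the theorem is in Section IV.

\sect{II. Reduction to Fredholm determinants}

For a function $\psi$ on the unit circle let $\psi_j$ be its Fourier coefficients, let $\tilde\psi(\xi)=\psi(1/\xi)$, and let $H_N(\psi)$ be the Hankel matrix $(\psi_{N+p+q+1})_{p,q\ge0}$. All fractional powers below are principal values.

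Two classical results connect $\chi_d$ with the function we study. The first \cite{mw,steph} is that for $N\ge1$
\[
\langle\sigma_{0,0}\,\sigma_{N,N}\rangle=\det(\ph_{i-j})_{1\le i,j\le N},
\]
where $\ph=\ph_+\ph_-$ with $\ph_+(\xi)=(1-k\xi)^{-1/2}$ and $\ph_-(\xi)=(1-k/\xi)^{1/2}$. The second is the identity of Geronimo and Case \cite{gc} and Borodin and Okounkov \cite{bo}: if $\ph_+$ and $\tilde\ph_-$ are holomorphic and nonzero on the closed unit disc and equal $1$ at $0$, then
\[
\det(\ph_{i-j})_{1\le i,j\le N}=\exp\Big(\sum_{j\ge1}j\,(\log\ph)_j(\log\ph)_{-j}\Big)\,
\det\big(I-H_N(\ph_-/\ph_+)\,H_N(\tilde\ph_+/\tilde\ph_-)\big).
\]
In our case the exponential equals $(1-k^2)^{1/4}=\cM^2$, and the product of Hankel matrices is
\[
K_N=H_N(\La)\,H_N(\La^{-1}),\qquad \La(\xi)=\sqrt{1-k\xi}\,\sqrt{1-k/\xi}.
\]
Consequently, as in \cite{tw1},
\begin{equation}\label{S}
\beta^{-1}\chi_d=1+(1-k^2)^{1/4}\,(2\cS-1),\qquad
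\cS=\sum_{N=1}^\infty\,[\det(I-K_N)-1].
\end{equation}
We use these formulas as the definition for complex $k$ with $|k|<1$.

\sect{III. The form factors}

Set
\[
\ka=k^2,\qquad \rho(x)=\sqrt{\frac{1-x}{x}}\,\sqrt{1-\ka x},\qquad
D(x,y)=\det\Big(\frac1{1-\ka x_iy_j}\Big)_{1\le i,j\le m},
\]
and for $m,N\ge1$ define
\begin{equation}\label{g}
g_{m,N}(\ka)=\frac{\ka^m}{(m!)^2\,\pi^{2m}}\int_{[0,1]^{2m}}D(x,y)^2\,
\prod_{i=1}^m(x_iy_i)^N\,\frac{\rho(x_i)}{\rho(y_i)}\;dx\,dy.
\end{equation}
This is holomorphic in $\Omega=\mathbb C\setminus[1,\infty)$, because $1-\ka u\notin(-\infty,0]$ when $\ka\in\Omega$ and $0\le u\le1$.

The following form factor expansion was proved by Lyberg and McCoy \cite{lm}; see also Witte and Forrester \cite{wf}. Our derivation is a variant of the one in \cite{tw1}.

\head{Proposition} For $|k|<1$ and $N\ge1$,
\[
\det(I-K_N)=1+\sum_{m=1}^\infty\ka^{mN}\,g_{m,N}(\ka).
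\]

\head{Proof} Since $\La=\tilde\La$, the $j$th Fourier coefficient of $\La^{\pm1}$ is $(2\pi i)^{-1}\oint\La(\xi)^{\pm1}\xi^{j-1}\,d\xi$. For $0<k<1$ and $j\ge1$ we shrink the contour to the cut $[0,k]$, on the upper and lower sides of which $\sqrt{1-k/\xi}$ equals $i\sqrt{k/\xi-1}$ and $-i\sqrt{k/\xi-1}$. With $\xi=kx$ this gives
\[
(\La^{\pm1})_j=\mp\frac{k^j}{\pi}\int_0^1x^{j-1}\rho(x)^{\pm1}\,dx,
\]
and by analyticity the same holds for all $|k|<1$. Hence $-K_N=AB$, where
\[
A_{pq}=\frac{k^{N+1}}\pi\int_0^1(kx)^{p+q}\,x^N\rho(x)\,dx,\qquad
B_{pq}=\frac{k^{N+1}}\pi\int_0^1(ky)^{p+q}\,\frac{y^N}{\rho(y)}\,dy.
\]
By the Fredholm expansion and the Cauchy--Binet formula,
\[
\det(I+AB)=1+\sum_{m=1}^\infty\ \sum_{P,Q}\det A_{PQ}\,\det B_{QP},
\]
where $P$ and $Q$ run over the $m$-element sets of nonnegative integers and $A_{PQ},\,B_{QP}$ are the corresponding submatrices. Put $V_P(x)=\det((kx_i)^p)_{1\le i\le m,\ p\in P}$. The integral form of the Cauchy--Binet formula (Andr\'eief's identity \cite{and}) gives
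\[
\det A_{PQ}=\frac{k^{m(N+1)}}{m!\,\pi^m}\int_{[0,1]^m}V_P(x)\,V_Q(x)\,\prod_ix_i^N\rho(x_i)\,dx,
\]
and the same for $\det B_{QP}$ with $1/\rho$ in place of $\rho$. Multiply the two and sum over $P$ and $Q$ under the integral sign, which is allowed since $|V_P|\le m!\,\prod_{p\in P}|k|^p$. By Cauchy--Binet again $\sum_PV_P(x)V_P(y)=D(x,y)$, and likewise for $Q$. The result is $\ka^{mN}g_{m,N}(\ka)$.\eop

\sect{IV. Proof of the natural boundary}

Let $\Delta$ denote the Vandermonde determinant, and define
\[
G_m(\ka)=\frac{c_m\,\ka^{m^2}}{(1-\ka)^{2m^2}},\qquad
c_m=\frac1{(m!)^2\,\pi^{2m}}\int_{(0,\infty)^{2m}}\Delta(s)^2\Delta(t)^2\,
\prod_{i=1}^m\sqrt{\frac{s_i}{t_i}}\;e^{-s_i-t_i}\,ds\,dt.
\]
All we need to know about $c_m$ is that it is finite and positive.

\head{Theorem} The function $\cS$ is holomorphic for $|\ka|<1$ and has no analytic continuation across any arc of $|\ka|=1$. More precisely, if $\ep$ is a primitive $n$th root of unity with $n\ge2$, then
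\begin{equation}\label{main}
\cS^{(2n^2-1)}(r\ep)\sim n^{2n^2-1}\,\ep\,G_n(\ep)\,\log\frac1{1-r}\qquad\text{as }r\uparrow1.
\end{equation}

The proof takes two lemmas. The first contains everything we use about the size of the integrals (\ref{g}).

\head{Lemma 1} Let $L$ be a compact subset of $\Omega$.

\smallskip\noindent
(a) There is a constant $C$ such that $|g_{m,N}|\le C^mN^{-2m}/m!$ on $L$ for all $m,N\ge1$.

\smallskip\noindent
(b) For each fixed $m$ we have $N^{2m^2}g_{m,N}\to G_m$ uniformly on $L$ as $N\to\infty$.

\head{Proof} Choose $a$ so that $a^{-1}\le|1-\ka u|\le a$ for $\ka\in L$ and $0\le u\le1$. The substitutions $x_i=1-s_i/N$, $y_i=1-t_i/N$ turn (\ref{g}) into
\begin{equation}\label{scaled}
g_{m,N}(\ka)=\frac{\ka^m\,N^{-2m}}{(m!)^2\,\pi^{2m}}\int_{(0,N)^{2m}}D(x,y)^2\,W\,ds\,dt,
\end{equation}
where
\[
W=\prod_i\sqrt{\frac{s_i}{t_i}}\;x_i^{N-1/2}\,y_i^{N+1/2}\,\frac{\sqrt{1-\ka x_i}}{\sqrt{1-\ka y_i}}.
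\]
Since $N\pm1/2\ge N/2$, we have
\begin{equation}\label{W}
|W|\le a^m\prod_i\sqrt{\frac{s_i}{t_i}}\;e^{-(s_i+t_i)/2}.
\end{equation}
The integral of the right side over $(0,\infty)^{2m}$ is $(2\pi a)^m$, and Hadamard's inequality gives $|D|^2\le m^ma^{2m}\le m!\,(ea^2)^m$. This proves (a).

For (b), Cauchy's determinant formula gives
\[
N^{2m(m-1)}D(x,y)^2=\frac{\ka^{m(m-1)}\,\Delta(s)^2\Delta(t)^2}{\prod_{i,j}(1-\ka x_iy_j)^2},
\]
which is bounded by a constant independent of $N$ times $\Delta(s)^2\Delta(t)^2$. For fixed $s$ and $t$, as $N\to\infty$ the denominator tends to $(1-\ka)^{2m^2}$ and $W$ tends to $\prod_i\sqrt{s_i/t_i}\;e^{-s_i-t_i}$, both uniformly on $L$. In view of (\ref{W}), dominated convergence in (\ref{scaled}) gives (b).\eop

\medskip
By the Proposition, $\cS=\sum_{m,N}\ka^{mN}g_{m,N}(\ka)$. Part (a) shows that this double series converges absolutely and locally uniformly for $|\ka|<1$, so $\cS$ is holomorphic there. For a fixed $n\ge1$ we arrange the series as
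\begin{equation}\label{split}
\cS=\sum_{m<n}\cS_m+\sum_{N=1}^\infty R_N,\qquad
\cS_m=\sum_{N=1}^\infty\ka^{mN}g_{m,N},\qquad
R_N=\sum_{m\ge n}\ka^{mN}g_{m,N}.
\end{equation}
By (a) again, each $R_N$ is holomorphic in all of $\Omega$. As for $\cS_m$, summing the geometric series shows that it is given by (\ref{g}) with $\prod_i(x_iy_i)^N$ replaced by
\[
\frac{\ka^m\prod_ix_iy_i}{1-\ka^m\prod_ix_iy_i}.
\]
Therefore $\cS_m$ extends holomorphically to the set where $\ka^m\notin[1,\infty)$.

\head{Lemma 2} Fix $\ell\ge0$. As $N\to\infty$,
\[
R_N^{(\ell)}(\ka)=\ka^{nN-\ell}\,N^{\ell-2n^2}\,\big(n^\ell G_n(\ka)+o(1)\big),
\]
uniformly for $\ka$ in any compact subset of $\{0<|\ka|\le1,\ \ka\ne1\}$.

\head{Proof} Let $z=\ka(1+w/N)$ with $|w|\le1$. Then $|z|^N\le e$, and for large $N$ all these points $z$ lie in one compact subset $L$ of $\Omega$. We have
\begin{equation}\label{zoom}
N^{2n^2}\ka^{-nN}R_N(z)=\Big(1+\frac wN\Big)^{nN}\,\sum_{m\ge n}z^{(m-n)N}\,N^{2n^2}g_{m,N}(z).
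\end{equation}
By Lemma 1(b), the term with $m=n$ tends to $G_n(\ka)$, and each of the finitely many terms with $n<m\le n^2$ is $O(N^{-2})$. By Lemma 1(a), the terms with $m>n^2$ contribute at most $N^{-2}\sum_m(eC)^m/m!$. So (\ref{zoom}) tends to $e^{nw}G_n(\ka)$, uniformly in $\ka$ and in $|w|\le1$.

Both (\ref{zoom}) and its limit are holomorphic in $w$. By Cauchy's inequality their $\ell$th derivatives at $w=0$ also differ by $o(1)$, uniformly in $\ka$. These derivatives are $N^{2n^2-\ell}\ka^{\ell-nN}R_N^{(\ell)}(\ka)$ and $n^\ell G_n(\ka)$.\eop

\head{Proof of the Theorem} Take $\ell=2n^2-1$ and $\ka=r\ep$ with $1/2\le r<1$. Then $\ka^{nN}=r^{nN}$, and Lemma 2 says that
\[
\Big|R_N^{(\ell)}(\ka)-n^\ell\ka^{-\ell}G_n(\ka)\,\frac{r^{nN}}N\Big|\le\delta_N\,\frac{r^{nN}}N,
\]
where $\delta_N$ does not depend on $r$ and tends to zero. (Every $\delta_N$ may be taken finite, because $R_N$ is holomorphic in $\Omega$.) As $r\uparrow1$,
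\[
\sum_{N=1}^\infty\frac{r^{nN}}N=\log\frac1{1-r^n}\sim\log\frac1{1-r},\qquad
\sum_{N=1}^\infty\delta_N\,\frac{r^{nN}}N=o\Big(\log\frac1{1-r}\Big).
\]
For $m<n$ we have $\ep^m\ne1$, so $\cS_m$ is holomorphic at $\ep$ and $\cS_m^{(\ell)}(\ka)$ stays bounded. Differentiating (\ref{split}) term by term and using $\ep^{-\ell}=\ep$, we obtain (\ref{main}).

Since $G_n(\ep)\ne0$, a derivative of $\cS$ is unbounded near $\ep$. Every arc of the unit circle contains such an $\ep$, so $\cS$ continues across none of them.\eop

\medskip
Near any point of $|k|=1$ other than $\pm1$, the map $k\mapsto k^2$ is locally invertible and $(1-k^2)^{1/4}$ is holomorphic and nonzero. It follows from (\ref{S}) that $|k|=1$ is a natural boundary for $\beta^{-1}\chi_d$ as well.

\head{Remark 1} The Laguerre form of Selberg's integral \cite[Ch.~17]{mehta} evaluates the constant in (\ref{main}):
\[
G_n(\ep)=\frac{(-1)^n\,c_n}{|1-\ep|^{2n^2}},\qquad
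c_n=\pi^{-2n}\prod_{j=0}^{n-1}(j!)^2\,\Gamma(j+\tfrac12)\,\Gamma(j+\tfrac32).
\]

\head{Remark 2} The boundary regularity noted at the end of \cite{tw1} also follows. Given $\ell$, use (\ref{split}) with the least $n$ for which $2n^2\ge\ell+2$. By Lemma 2 the derivatives of $R_N$ of order at most $\ell$ are $O(N^{-2})$ on compact subsets of $\{0<|\ka|\le1,\ \ka\ne1\}$. Hence $\cS$ is of class $C^\ell$ up to the unit circle, away from $\ka=1$ and the $m$th roots of unity with $2m^2\le\ell+1$.

\end{document}
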